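\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Unifying Local Dynamics on a Ring:\\ Exact Exit Probabilities\\ in Two-State Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Galam's unifying frame reduces a two-state local rule to a recursion for the density, which is exact when agents are reshuffled after each update. We treat agents who keep their places on a ring. We introduce an infinite family of rules led by an agreeing pair, which contains the Sznajd model and its one-sided and long-range variants. For all of them opinion $+$ wins with probability $\langle n_+/(n_++n_-)\rangle$, where $n_\pm$ counts the initial $\pm\pm$ neighbor pairs. This holds at finite size and for every initial law depending only on $n_+$ and $n_-$. It proves the formula $p^2/[p^2+(1-p)^2]$, so far supported by approximations and simulations, and gives its finite-size correction. For Galam's own symmetric group rules we prove, under mild conditions, that the exit probability on the ring has a continuous limit, so that it is never a step. Last, the proposed extension $p^q/[p^q+(1-p)^q]$ to panels of $q$ agents is shown to fail for every $q\geq 3$.
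\end{abstract}

\newpage

In this Letter we solve for the outcome of a family of two-state opinion dynamics on a ring, and find that it is the same for all members of the family. The system consists of $N$ agents with opinions $S_i=\pm$, $i\in\mathbb{Z}_N$. Two neighbors form a \emph{pair} if they agree and a \emph{wall} if they do not. Denoting by $n_+$ and $n_-$ the numbers of $++$ and $--$ pairs, we put
\begin{equation}
h=\frac{n_+}{n_++n_-}\ ,
\end{equation}
with $h=0$ for the alternating configurations, which have no pair.

A \emph{move} $\omega=(k,b,w)$ consists of a group size $k\leq L$, a position $1\leq b<k$, and a word $w$ of $k$ signs. The word begins and ends with $+$, contains $++$, and does not contain $--$. The move acts on a group of $k$ consecutive agents. If members $b$ and $b+1$ share an opinion $s$, the group is overwritten by $sw$. Otherwise it is left alone. In each update, a move is drawn from a fixed distribution $\{a_\omega\}$ and applied at a uniformly random place. Moves with $w=+\cdots+$ are called \emph{pure}. We require only that some pure move with $k\geq3$ has positive probability, and we call such a rule \emph{pair-led}.

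We say that $+$ \emph{wins} if a state with $n_-=0<n_+$ is reached. No move leaves this set of states. No move destroys all pairs either, and a pure move can spread any pair over the ring. Hence exactly one opinion wins, unless the initial state is alternating. When all moves are pure the winner ends up unanimous, and the probability that $+$ wins is the usual exit probability. Our main result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Take any pair-led rule and any $N\geq L$. Suppose that the probability of an initial configuration depends only on $(n_+,n_-)$. Then after any number $t$ of updates}
\begin{equation}\label{main}
\langle h\rangle_t=\langle h\rangle_0\ ,\qquad\mbox{\emph{and}}\qquad
P(+\mbox{ \emph{wins}})=\Big\langle \frac{n_+}{n_++n_-}\Big\rangle_0\ .
\end{equation}

The number of $+$ agents is $(N+n_+-n_-)/2$. The hypothesis therefore covers independent opinions of density $p$, random arrangements at fixed magnetization, and Ising chains at any temperature and field. For independent opinions we write $E_N(p)$ for the probability that $+$ wins.

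This work grows out of Galam's frame \cite{galam,galam22}. There a group of size $k$ is formed with probability $a_k$. If it holds $j$ agents $+$, all its members adopt $+$ with probability $m_{k,j}$, and $-$ otherwise. With reshuffling this gives
\begin{equation}\label{guf}
p(t+1)=\sum_{k=1}^La_k\sum_{j=0}^k m_{k,j}\binom{k}{j}p(t)^j[1-p(t)]^{k-j}\ .
\end{equation}
Other rules are cast in this form by averaging over the arrangements inside a group. Several of them are pair-led with pure moves. The Sznajd model in which a disagreeing couple does nothing \cite{sznajd}, rules [a, b, c$'$, d$'$] of \cite{galam}, has $k=4$ and $b=2$. The one-sided version \cite{lavicka,slanina} has $k=3$, with $b=1,2$ equally likely. The version of range $R$ \cite{castellano} has $k=2R+2$ and $b=R+1$. For each of them, iterating Eq.~(\ref{guf}) predicts a step at $p=\frac12$.

Lambiotte and Redner \cite{lambiotte} and Slanina, Sznajd-Weron and Przyby\l a \cite{slanina} obtained instead, from a Kirkwood decoupling,
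\begin{equation}\label{kirk}
E(p)=\frac{p^2}{p^2+(1-p)^2}\ .
\end{equation}
The ratio $h$ already appears in \cite{slanina}, written in terms of spin correlations, as an approximation for correlated initial states. Galam and Martins \cite{martins} ascribed the continuous curve to finite sizes or to the update procedure. Castellano and Pastor-Satorras \cite{castellano} derived Eq.~(\ref{kirk}) for a range so large that one successful update decides the outcome. They concluded that it is exact because their simulations showed no dependence on $R$. Simulations of up to $3\times10^7$ sites \cite{prado} and an approximate separation of time scales \cite{tg1} also support it, although the assumptions of the decoupling are inconsistent \cite{tg2}. We know of no earlier proof of Eq.~(\ref{kirk}) or of the independence of $R$.

We first prove Theorem 1. We then draw from it the exit probability at finite size and the reason why the decoupling succeeds, and compare with Eq.~(\ref{guf}). Next we place Galam's group rules themselves on the ring (Theorem 2). We end by showing that pairs cannot be replaced by larger panels (Theorem 3).

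\bigskip

The proof starts with a change of variables. Take a configuration with $n\geq1$ pairs, mark one of them, and number the pairs $i\in\mathbb{Z}_n$ from left to right, the marked one being number $1$. Let $c_i$ be the opinion of pair $i$, which we call its color. The number of walls between pairs $i$ and $i+1$ is odd exactly when their colors differ. It can thus be written
\begin{equation}
2g_i+\mathbf{1}[c_i\neq c_{i+1}]\ ,\qquad g_i\in\{0,1,2,\dots\}\ .
\end{equation}
We call $z=(c,g)$ the \emph{code}. Any choice of $c$ and $g$ describes a marked configuration, unique up to translation, on a ring of length
\begin{equation}\label{length}
n+2\sum_i g_i+2\kappa\ ,
\end{equation}
where $2\kappa$ is the number of color changes in the cyclic word $c$. We work with codes of all lengths at once, so that $c$ and $g$ vary freely.

Let $U$ be the elementary step in which the marked pair converts the agent on its right. On a ring of length at least $3$ there are three cases. If no wall follows the marked pair, nothing happens. If two or more walls follow it, the first two become pairs of color $c_1$. If exactly one wall follows it, that wall becomes a pair of color $c_1$, and the old pair $2$ becomes a wall which joins the next gap. This raises $g_2$ exactly when that gap was odd. In terms of codes,
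\begin{equation}\label{U}
U:\ \left\{\begin{array}{ll}
c_1\to(c_1,c_1,c_1),\quad g_1\to(0,0,g_1-1) & \mbox{if } g_1\geq1,\\[4pt]
c_2\to c_1,\quad g_2\to g_2+\mathbf{1}[c_1\neq c_2\neq c_3] & \mbox{if } g_1=0,
\end{array}\right.
\end{equation}
with indices modulo $n$ and the indicator evaluated before the step. We take Eq.~(\ref{U}) as the definition of $U$ on all codes. The colors thus follow a Voter model on a ring which grows. The only feedback of the colors on that growth is the indicator in the second line, and we now show that it averages out.

Let $\pi$ be a partition of the cycle $\mathbb{Z}_n$ into one or more arcs, and let $0\leq\rho\leq1$. Give each arc a single color, independently, equal to $+$ with probability $\rho$. Call $\mu_{\pi,\rho}$ the resulting law of $c$. Such laws are familiar from the duality between the Voter model and coalescing walks \cite{liggett}. We say that a real function $f$ of the code is \emph{fair} if
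\begin{equation}\label{fair}
\sum_c\mu_{\pi,\rho}(c)\,f(c,g)=\rho\qquad\mbox{for all } n,\ g,\ \pi,\ \rho\ .
\end{equation}
The function $h$ is fair, being the fraction of $+$ in $c$. Taking $\rho=1$ and $\rho=0$ shows that a fair function equals $1$ when all colors are $+$ and $0$ when all are $-$, whatever $g$ is.

Call a map of codes \emph{blind} if the new color word comes from the old one by rotating, reversing, deleting letters, or repeating letters in place, and if these operations and the new $g$ depend only on the old $(n,g)$. At fixed $(n,g)$ a blind map sends $\mu_{\pi,\rho}$ to some $\mu_{\pi',\rho}$. Composing a fair function with a blind map therefore gives a fair function. The shift $\tau$ of the mark to the next pair is blind. So are its inverse and the reflection about the marked pair.

The key fact is that \emph{$f\circ U$ is fair whenever $f$ is fair}. If $g_1\geq1$ or $n=1$, then $U$ is blind. Let then $g_1=0$ and $n\geq2$, and compare $U$ with the blind map $U_0$ which only does $c_2\to c_1$. The difference $f\circ U-f\circ U_0$ vanishes outside the event $A=\{c_1\neq c_2\neq c_3\}$. We must show that its mean under $\mu_{\pi,\rho}$ is zero.

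(i) If $\{2\}$ is not an arc of $\pi$, then $A$ has probability zero.

(ii) If $\{2\}$ is an arc and $1,3$ lie in the same arc, that arc is the complement of $\{2\}$. Both maps then produce the constant word of color $c_1$, on which $f$ does not depend on $g$.

(iii) If $\{2\}$ is an arc and $1,3$ lie in different arcs, then $(c_1,c_2,c_3)$ equals
\begin{equation}
\begin{array}{ll}
(+,-,+) & \mbox{with probability }\ \rho(1-\rho)\cdot\rho\ ,\\[2pt]
(-,+,-) & \mbox{with probability }\ \rho(1-\rho)\cdot(1-\rho)\ ,
\end{array}
\end{equation}
independently of the other arcs. Restricted to $A$, the law of the new word is therefore $\rho(1-\rho)\mu_{\pi',\rho}$, where $\pi'$ merges the three arcs into one. Let $g'$ be $g$ with $g_2$ raised by one. By Eq.~(\ref{fair}) the mean difference is
\begin{equation}
\rho(1-\rho)\sum_c\mu_{\pi',\rho}(c)\,[f(c,g')-f(c,g)]=\rho(1-\rho)\,[\rho-\rho]=0\ ,
\end{equation}
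which proves the claim.

Every move $\omega=(k,b,w)$ led by the marked pair is a product of copies of $U$ and of blind maps. Indeed, after $U$ the converted agent belongs to pair $2$. Applying ``$U$, then $\tau$'' $k-b-1$ times thus converts the right part of the group. We bring the mark back, reflect, do the same $b-1$ times, and reflect again. On a ring of length at least $k$ the group is now unanimous and consists of pairs $1,\dots,k-1$.

It remains to write $w$. Since $w$ begins and ends with $+$, only bonds inside the group change. We delete pairs $2,\dots,k-1$ together with $g_1,\dots,g_{k-2}$, and repeat $c_1$ until there is one copy for each $++$ in $w$. Each $-$ of $w$ is isolated and makes two walls, so it adds one unit to the $g$ of the gap where it lies. This operation is blind. We define it in the same way on all codes with $n\geq k-1$, and as the identity on the others. Calling $T_\omega$ the complete product, $f\circ T_\omega$ is fair whenever $f$ is.

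Now fix the number $N\geq L$ and define, on codes of all lengths,
\begin{equation}\label{Q}
(Qf)(z)=f(z)+\frac1N\sum_{i=0}^{n-1}\sum_\omega a_\omega\,\big[f(T_\omega\tau^iz)-f(z)\big]\ .
\end{equation}
If $f$ is fair, each bracket has mean zero under $\mu_{\pi,\rho}$, so $Qf$ is fair. Hence $Q^th$ is fair for every $t$. On codes of length $N$, $Q^th$ is the expected value of $h$ after $t$ updates started from the corresponding configuration.

To return to a fixed length, put $\Delta=Q^th-h$ and fix $n$ and $g$. For $\alpha,\beta,\gamma>0$, give $c$ the weight
\begin{equation}
\prod_{i\in\mathbb{Z}_n}\Big(\alpha\mathbf{1}[c_i=c_{i+1}]+\beta\mathbf{1}[c_{i+1}=+]+\gamma\mathbf{1}[c_{i+1}=-]\Big)
=X^{n_+-\kappa}\,Y^{n_--\kappa}Z^{\kappa},
\end{equation}
where $X=\alpha+\beta$, $Y=\alpha+\gamma$ and $Z=\beta\gamma$. Expand the product according to the set $J$ of indices at which the $\alpha$ term is not chosen. A nonempty $J$ contributes a multiple of $\mu_{\pi,\rho}$, where $\rho=\beta/(\beta+\gamma)$ and $\pi$ cuts the cycle after each element of $J$. The empty set contributes only on constant words, where $\Delta=0$. Therefore
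\begin{equation}
\sum_c\Delta(c,g)\,X^{n_+-\kappa}\,Y^{n_--\kappa}Z^\kappa=0\ .
\end{equation}
The map $(\alpha,\beta,\gamma)\mapsto(X,Y,Z)$ has Jacobian $-(\beta+\gamma)\neq0$. This polynomial thus vanishes on an open set, and all its coefficients are zero. In other words, $\Delta$ sums to zero over the codes with given $n_+,n_-,\kappa$ and $g$.

By Eq.~(\ref{length}), the codes of length $N$ with given $(n_+,n_-)$ form a disjoint union of such classes. Each of these codes comes from exactly $N$ marked configurations, and each configuration can be marked in $n_++n_-$ ways. So $\Delta$ sums to zero over the configurations with given $(n_+,n_-)\neq(0,0)$. Alternating states never move. This gives the first identity in Eq.~(\ref{main}). The second follows as $t\to\infty$, since $h$ is eventually the indicator that $+$ wins. Theorem 1 is proved.

\bigskip

The average over initial states cannot be dropped, as a small case shows. Take the one-sided rule with $N=7$ and $(n_+,n_-)=(1,2)$. Up to rotation the states are $({+}{+}{-}{-}{+}{-}{-})$, $({+}{+}{-}{+}{-}{-}{-})$ and the mirror image of the latter. Call $H_1,H_2,H_2$ their exit probabilities. The length $\ell$ of a single $+$ domain performs a symmetric walk until it hits $1$ or $6$, so such a domain wins with probability $(\ell-1)/5$. Listing the possible first flips gives
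\begin{equation}
6H_1=2(1-H_2)+\tfrac25\ ,\qquad 4H_2=\tfrac35+(1-H_2)+\tfrac15\ .
\end{equation}
Thus $H_1=\frac7{25}$ and $H_2=\frac9{25}$. Neither equals $h=\frac13$, so $h$ is not a martingale. Yet $(H_1+2H_2)/3=\frac13$, as Theorem 1 requires.

We can now write the exit probability explicitly. For $0<j<N$ there are $\frac Nr\binom{j-1}{r-1}\binom{N-j-1}{r-1}$ configurations whose $j$ agents $+$ form $r$ domains. They have $n_+=j-r$ and $n_++n_-=N-2r$. For every pair-led rule, therefore,
\begin{equation}\label{finite}
E_N(p)=p^N+\sum_{j=1}^{N-1}p^j(1-p)^{N-j}\!\!\sum_{1\leq r<N/2}\!\frac Nr\binom{j-1}{r-1}\binom{N-j-1}{r-1}\frac{j-r}{N-2r}\ .
\end{equation}

For large $N$ we expand $h$ about the means $p^2$ and $\bar p^{\,2}$ of $n_+/N$ and $n_-/N$, with $\bar p=1-p$. The variances of $n_+$ and $n_-$ are $Np^2(1+2p-3p^2)$ and $N\bar p^{\,2}(1+2\bar p-3\bar p^{\,2})$, and their covariance is $-3Np^2\bar p^{\,2}$. Bonds without a common site are independent, so the third and fourth central moments of $n_\pm/N$ are $O(N^{-2})$. The same then holds for the probability of any fixed deviation from the means. Taylor's formula yields
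\begin{equation}
E_N(p)=\frac{p^2}{p^2+\bar p^{\,2}}-\frac{2\,(p-\bar p)\,p^2\bar p^{\,2}}{N\,(p^2+\bar p^{\,2})^3}+O(N^{-2})\ .
\end{equation}
Eq.~(\ref{kirk}) is thus exact in the thermodynamic limit. The leading finite-size effect favors the initial minority.

From now on updates occur in continuous time, at a fixed rate per site. This changes neither the exit probabilities nor Eq.~(\ref{main}). We shall use the standard \emph{locality} of finite-range dynamics \cite{liggett}. Up to a fixed time $T$, the history of a fixed window is determined by the initial spins and the updates within distance $\Lambda$ of it, except on an event whose probability tends to zero as $\Lambda\to\infty$. The bound is uniform in the initial state and in $N\leq\infty$. Indeed, influence from farther away needs a time-ordered chain of $l$ overlapping groups, with $l$ of order $\Lambda$, and the mean number of such chains is at most $(\mathrm{const}\cdot T)^l/l!$.

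Start from independent opinions and let $N\to\infty$ at fixed time. By locality, $n_\pm/N$ converge in probability to the pair densities of the infinite chain. Their difference is the magnetization $M=\langle S_0\rangle$. Their sum is $(1+C)/2$ with $C=\langle S_0S_1\rangle$, and it is positive because an initial pair may remain untouched. Eq.~(\ref{main}) becomes the exact conservation law
\begin{equation}\label{cons}
\frac{M(t)}{1+C(t)}=\frac{M(0)}{1+C(0)}\ .
\end{equation}
The Kirkwood equations \cite{slanina} are $\dot M=M(1-C)$ and $\dot C=1-C^2$, and they have this same first integral. Whatever their error on the time dependence, they trace the true curve in the $(M,C)$ plane, and the exit probability is read at its end $C=1$. This accounts for the cancellation of errors left open in \cite{castellano}.

Theorem 1 groups rules differently from Eq.~(\ref{guf}). Consider a contrarian variant with $k=4$ and $b=1$, in which $w=({+}{+}{-}{+})$ with probability $\epsilon<1$ and $w=({+}{+}{+}{+})$ otherwise. Galam's scheme gives
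\begin{equation}
p\ \longmapsto\ p+\tfrac14(2p-1)\,[\,2p(1-p)-\epsilon\,]\ ,
\end{equation}
with a transition at $\epsilon=\frac12$, beyond which all memory of the initial density is lost. On the ring the winner is given by Eq.~(\ref{finite}) on both sides of that value.

Conversely, the inward rule of \cite{galam}, in which two agreeing border agents convince the two central ones, has the same $m_{4,j}$ as the Sznajd model. But it can never alter three equal neighbors, so for $0<p<1$ a large ring almost never becomes unanimous. The parameters $m_{k,j}$ alone therefore do not fix the outcome on the ring.

\bigskip

We turn to the group rules of Galam's frame themselves. Each group of $k$ consecutive agents is updated at rate $a_k$, with the probabilities $m_{k,j}$. For $k=3$, continuous exit probabilities were found by decoupling and simulation \cite{redner}. For the majority rule with odd $k$, clustering on the chain was proved by Lanchier and Neufer \cite{lanchier}.

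\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $m_{k,j}+m_{k,k-j}=1$ and $m_{k,0}=0$ for all $k,j$, and that $a_km_{k,k-1}>0$ for some $k\geq2$. Then the ring reaches unanimity with probability one, and $E_N$ converges uniformly on $[0,1]$ to a continuous function.}
\medskip

By symmetry the limit equals $\frac12$ at $p=\frac12$. An initial minority close enough to one half thus keeps a positive chance in an infinite system, and so does the majority. For groups of size $4$ the theorem covers all of $0<m_{4,3}\leq1$. This includes the polarized, monotonic and oscillatory regimes of \cite{galam}.

For the proof, note that an update never raises the number of walls, since the group adopts an opinion held by one of its members. Fix $k\geq2$ with $a_km_{k,k-1}>0$. We \emph{sweep} an interval by updating its groups of size $k$ once each, from left to right. Each update after the first extends the opinion chosen by the first with probability at least $m_{k,k-1}$. A sweep thus makes the interval unanimous with positive probability. Applied to the whole ring, this proves the first assertion.

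Let $v(t)$ be the mean density of walls. Let $v_D(t)$ be the mean density of those followed on the right by another wall within distance $D$. To such a wall attach the interval $I$ which starts with the $k$ sites on its left and ends with the site just after the next wall. A successful sweep of $I$ lowers the number of walls. Indeed, if the first $k$ sites agree, it removes two walls and keeps both end spins. If they do not, it removes at least three walls and creates at most two.

Take $N$ large compared with $D+L$. Consider the event that, within one unit of time, $I$ is successfully swept while no other update touches $I$ or its two neighboring sites. Its probability is bounded below independently of $N$ and of the state. Moreover a fraction at least $1/[2(k+D+1)]$ of the intervals can be chosen disjoint. Hence $v(t)-v(t+1)\geq\delta_Dv_D(t)$, with $\delta_D>0$ independent of $N$, $p$ and $t$. Since $v$ is nonincreasing and $v\leq v_D+1/D$, integration gives
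\begin{equation}\label{walls}
\int_T^\infty v_D\,dt\leq\frac{v(T)}{\delta_D}\ ,\qquad
v(T)\leq\frac1T\int_0^Tv\,dt\leq\frac1D+\frac1{\delta_DT}\ .
\end{equation}

A group with $j$ agents $+$ contributes $a_k(km_{k,j}-j)$ to the drift of the number of $+$. This is zero for a unanimous group. If a wall is farther than $L$ from all others, the groups of size $k$ which straddle it take each value $j=1,\dots,k-1$ once, and their contributions cancel by symmetry. The remaining walls have density at most $2v_L$, and each lies in fewer than $L$ groups of any given size. The mean density $P_N(t)$ of $+$ agents thus obeys $|\dot P_N|\leq2L^2v_L$. As $P_N(\infty)=E_N(p)$, Eq.~(\ref{walls}) gives
\begin{equation}
|E_N(p)-P_N(T)|\leq\frac{2L^2}{\delta_L}\Big(\frac1D+\frac1{\delta_DT}\Big)\ .
\end{equation}
Choosing $D$ and then $T$ large makes this small for all $p$ and all large $N$. By locality, $P_N(T)$ converges uniformly in $p$ as $N\to\infty$. The polynomials $E_N$ therefore form a uniform Cauchy sequence, which proves Theorem 2.

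\bigskip

Finally we ask whether pairs may be replaced by larger panels. In the $q$-voter model \cite{qvoter} on a ring, each panel of $q$ consecutive agreeing agents converts each of its two neighbors at rate $1$. Przyby\l a, Sznajd-Weron and Tabiszewski \cite{przybyla} proposed the exit probability $p^q/[p^q+(1-p)^q]$. It is exact for the Voter model $q=1$ and, by Theorem 1, for $q=2$. Simulations showed small deviations for $q=3,4,5$ \cite{prado}, most of which are captured by the approximation of \cite{tg1}. For $q\geq2$ the formula expands as $p^q+q\,p^{q+1}+O(p^{q+2})$, so the next result rules it out for all $q\geq3$.

\medskip\noindent\textbf{Theorem 3.} \emph{For the $q$-voter model with $q\geq3$,}
\begin{equation}\label{cq}
\liminf_{p\to0}\ \liminf_{N\to\infty}\ \frac{E_N(p)-p^q}{p^{q+1}}\ \geq\ \sqrt2\,\Big(q-\frac{3-\sqrt3}{2}\Big)\ >\ q\ .
\end{equation}

To prove it, let $\nu$ count the windows of $q$ consecutive $+$. The ring either becomes unanimous or is frozen without any panel. So $\langle\nu\rangle/N$ goes from $p^q$ to $E_N(p)$.

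Consider a wall between a $+$ domain of length $\ell$ and a $-$ domain of length $r$. If $\ell<q$, flips across this wall do not change $\nu$. If $\ell\geq q$, the $+$ side advances at rate $1$, which raises $\nu$ by at least $1$, and by at least $2$ when $r=1$. It retreats at rate $1$ only when $r\geq q$, which lowers $\nu$ by $1$. The wall thus adds at least $\mathbf{1}[\ell\geq q]\,u(r)$ to the drift of $\nu$, where
\[
u(1)=2,\qquad u(r)=1\ \ (2\leq r<q),\qquad u(r)=0\ \ (r\geq q).
\]
Let $\varphi$ be this quantity for the bond $(0,1)$ if $(S_0,S_1)=(+,-)$, and zero otherwise. It is a bounded, nonnegative, local function. Translation and reflection invariance give, for every $T$,
\begin{equation}\label{lower}
E_N(p)\geq p^q+2\int_0^T\langle\varphi\rangle_t\,dt\ .
\end{equation}

Call a \emph{seed} a configuration of the infinite chain which is $-$ everywhere except for a block of $q$ agents $+$ and one lone $+$ to its right, separated by $r\geq1$ agents $-$. Take a finite set of seeds. In Eq.~(\ref{lower}), keep only the initial states which agree with one of them on $[-\Lambda,\Lambda]$. For large $\Lambda$ these events are disjoint, and each has probability $p^{q+1}(1-p)^{2\Lambda-q}$. Let in turn $N\to\infty$, $p\to0$ and $\Lambda\to\infty$, using locality. Then let $T\to\infty$ and exhaust all seeds, including their translates. The left side of Eq.~(\ref{cq}) is found to be at least $2\sum_{r\geq1}G_r$. Here $G_r$ is the mean time integral of the sum of all translates of $\varphi$, starting from a seed with gap $r$.

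Follow the seed through the state $(x,r)$, where $x+q-1$ is the length of the block and $r$ the gap. It jumps at rate $1$ to each of $(x+1,r)$, $(x-1,r)$ and $(x+1,r-1)$, and also to $(x-1,r+1)$ if $r\geq q$. The lone $+$ is converted at rate $1+\mathbf{1}[r\geq q]$. We stop at that conversion, or when $x=0$ or $r=0$. The stopping time has mean at most $1$, and $G_r$ is at least the mean integral of $u$ up to it, starting from $(1,r)$.

Let $\theta=1-1/\sqrt2$ and $\eta=2-\sqrt3$, so that $2\theta^2+1=4\theta$, $\eta^2+1=4\eta$ and $\eta<\theta$. Put $\lambda=(1-\theta)/(1-\eta)$ and
\begin{equation}
\psi(x,r)=\left\{\begin{array}{ll}1-\theta^x & \mbox{for }1\leq r<q\ ,\\[2pt]
\lambda\,\eta^{r-q+1}(1-\eta^x) & \mbox{for } r\geq q\ ,\end{array}\right.
\end{equation}
with $\psi=0$ once stopped. If $\mathcal{A}$ is the generator of the process, substitution gives
\begin{equation}
\mathcal{A}\psi+u=\left\{\begin{array}{ll}\theta^{x+1} & \mbox{for } r=1\ ,\\[2pt]
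(1-\theta^{x+1})-\lambda(1-\eta^{x+1}) & \mbox{for } r=q\ ,\\[2pt]
0 & \mbox{otherwise.}\end{array}\right.
\end{equation}
The middle line equals $(1-\theta)\sum_{i=0}^x(\theta^i-\eta^i)\geq0$. Since $\psi$ is bounded, Dynkin's formula yields $G_r\geq\psi(1,r)$. Summing over $r$,
\begin{equation}
2\sum_{r\geq1}G_r\geq2(1-\theta)\Big(q-1+\frac{\eta}{1-\eta}\Big)=\sqrt2\,\Big(q-\frac{3-\sqrt3}{2}\Big)\ .
\end{equation}
This exceeds $3.3$ at $q=3$ and grows with slope $\sqrt2>1$, which proves Theorem 3.

\bigskip

In summary, all pair-led rules on a ring conserve on average the share of $+$ among agreeing pairs, for the initial laws of Theorem 1. They have a common exit probability, known exactly at every size $N\geq L$. The step predicted by Eq.~(\ref{guf}) is absent on the ring, both for these rules and for the symmetric group rules of Theorem 2. We have not found a closed form for the limit in Theorem 2, nor for the $q$-voter model with $q\geq3$.

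\end{document}
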